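# The orbit method and the regular representation for nilpotent Lie supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuynman defined super unitary representations so that the regular representation of every connected Lie supergroup is one. For every simply connected nilpotent Lie supergroup we classify the irreducible super unitary representations by coadjoint orbits. We also decide when the regular representation is a Lebesgue–Berezin integral of irreducible representations: this happens exactly when the coadjoint action has constant generic rank. The irreducible constituents need not be super unitary, and the Gelfand–Raikov theorem fails.

## 1. Introduction

Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite-dimensional real nilpotent Lie superalgebra, with $n=\dim\mathfrak g_1$. Let $G_0$ be the simply connected group of $\mathfrak g_0$, and let $G=(G_0,\mathfrak g)$. Following Tuynman [T1], a *super unitary representation* of $G$ consists of:

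- a complex graded Hilbert space $H$ with a continuous, nondegenerate, graded-Hermitian form $B$, not assumed positive or homogeneous;
- an even unitary representation $\rho$ of $G_0$ on $H$;
- a dense graded $\rho$-invariant space $D$ of smooth vectors, and a representation $\tau$ of $\mathfrak g$ on $D$. It extends $d\rho$, is graded skew-symmetric for $B$, and satisfies $\tau(\mathrm{Ad}(g)X)=\rho(g)\tau(X)\rho(g)^{-1}$.

The pair $(D,\tau)$ is required to be maximal. We call the representation *irreducible* if $H\ne0$ and every nonzero graded subspace of $D$ invariant under $\rho$ and $\tau$ is dense. An *equivalence* is a bounded invertible intertwiner, even or odd. It need not preserve the forms.

Tuynman proved that the regular representation is super unitary. His aim was an orbit method that produces the irreducible representations and decomposes the regular one, using odd as well as real parameters. He posed this as the "super orbit challenge" [T2]. Alldridge, Hilgert and Wurzbacher [AHW] pursue the same goal.

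### Previous results

- Salmasian [Sa] classified the irreducible representations of nilpotent supergroups that are unitary in the positive definite sense of [CCTV]. They correspond to the orbits on which $\lambda([X,X])\ge0$ for all odd $X$.
- De Goursac and Michel [dGM] classified their "strong" indefinite representations for Heisenberg supergroups.
- Fourier decompositions were known for Heisenberg–Clifford supergroups [AHL, dGM], odd abelian supergroups [AHW], and individual examples [T1, T3].
- The primitive ideals of the enveloping algebra were described in [BM, Le, He].

To my knowledge, neither the classification nor the decomposition was known for general nilpotent supergroups.

### The super unitary dual

Write $U$ and $U_0$ for the complex enveloping algebras of $\mathfrak g$ and $\mathfrak g_0$. Write $A_r$ for the Weyl algebra, $\mathrm{Cl}_q$ for the complex Clifford superalgebra, and $\Delta_q$ for its simple graded module, of dimension $2^{\lceil q/2\rceil}$. Centres, centralizers and tensor products are taken in the graded sense.

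For $\lambda\in\mathfrak g_0^*$, extended by zero to $\mathfrak g_1$, let $\mathfrak g^\lambda$ be the radical of $\lambda([\cdot,\cdot])$, and put $\dim\mathfrak g/\mathfrak g^\lambda=2r|q$. Kirillov's representation $\pi_\lambda$ of $G_0$ acts on $L^2(\mathbb R^r)$, with smooth vectors $\mathcal S(\mathbb R^r)$. Its kernel $I_\lambda\subset U_0$ satisfies $U_0/I_\lambda=A_r$.

Let $\xi=\sum\theta_iX_i$, where the $X_i$ form a basis of $\mathfrak g_1$ and the $\theta_i$ are Grassmann variables.

**Definition.** The orbit $G_0\lambda$ is *untwisted* if every polynomial on $\mathfrak g_0^*$ that vanishes on $G_0\lambda$ also vanishes at $\lambda\circ\cosh(\mathrm{ad}\,\xi)$.

In other words, the projection of the superorbit $G\lambda$ to $\mathfrak g_0^*$ factors through the ordinary orbit.

**Theorem A.** *The equivalence classes of irreducible super unitary representations of $G$ are in bijection with the untwisted orbits in $\mathfrak g_0^*$. The representation attached to $G_0\lambda$ restricts to $G_0$ as $2^{\lceil q/2\rceil}$ copies of $\pi_\lambda$. Its domain is the full space of smooth vectors $\mathcal S(\mathbb R^r)\otimes\Delta_q$, and $\tau(U)=A_r\otimes\mathrm{Cl}_q$.*

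### The regular representation

A *Kirillov module of type $\lambda$* is a representation $\tau$ of $\mathfrak g$ on $\mathcal S(\mathbb R^r)\otimes\Delta_q$ that kills a power of $I_\lambda$ and has $\tau(U)=A_r\otimes \mathrm{Cl}_q$. This includes the representations of Theorem A, without requiring $G_0$ to act unitarily.

An *irreducible family with $m$ odd parameters* is an even homomorphism
$$U\to\mathrm{End}(\mathcal S(\mathbb R^r))\otimes\mathrm{Cl}_q\otimes\Lambda[\kappa_1,\dots,\kappa_m]$$
whose value at $\kappa=0$ is a Kirillov module. Here End denotes continuous operators. For even $q$ this allows all continuous operators on the module. For odd $q$ it requires that the odd automorphism of the module persist in the family.

We say that $\mathfrak g$ has *constant generic rank* if, over a nonempty Zariski open subset of the superspace $\mathfrak g^*$, the coadjoint vector fields span a subbundle of the tangent bundle. By [AHW], this is the condition for the orbit through the generic point to exist. Unlike the even case, it can fail, because nilpotent functions need not vanish generically.

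**Theorem B.** *Let $a|b=\dim\mathfrak g^\lambda$ and $2r|q=\dim\mathfrak g/\mathfrak g^\lambda$ for generic $\lambda$.*

1. *Suppose that $\mathfrak g$ has constant generic rank. Then there are an open set $\Sigma_0\subset\mathbb R^a$ of full measure, parametrizing generic orbits, and a graded Fréchet space $M$, such that a dense invariant subspace of the regular representation is isomorphic to*
$$C_c^\infty\big(\Sigma_0\times\mathbb R^{0|b};\ (\mathcal S(\mathbb R^r)\otimes\Delta_q)\,\hat\otimes\, M\big).$$
*Here $G$ acts pointwise and trivially on $M$. Over $\sigma\in\Sigma_0$ it acts by an irreducible family of type $\sigma$. The form $B$ becomes the Lebesgue–Berezin integral of a smooth family of nondegenerate invariant forms.*

2. *In (1), one can make $G_0$ act by multiples of $\pi_\sigma$, independently of the odd parameters, if and only if $[\mathfrak g_0^\lambda,\mathfrak g_1]=0$ for generic $\lambda$.*

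3. *Suppose that $\mathfrak g$ does not have constant generic rank. Then for every $m$ some nonzero element of $U$ vanishes in all irreducible families with $m$ odd parameters.*

By skew-symmetry, $U$ acts faithfully on every dense invariant subspace of the regular representation. So (3) excludes a decomposition into irreducible families under any pointwise definition of direct integral. Independence of the odd parameters, as in (2), is a requirement in [T1].

We do not compute the fibre forms explicitly. Nor do we classify families whose value at $\kappa=0$ is reducible; some of these occur in [T2, T3].

The main step is Theorem 3.3, which shows that a classical condition on the orbit is equivalent to its quantum counterpart, with no correction terms.

## 2. Kirillov reduction

Let $F$ be an algebraically closed field of characteristic $0$. Let $\mathfrak h$ be a nilpotent Lie superalgebra over $F$, $z$ an even central element, and $\mu$ an even functional with $\mu(z)=1$. In §§2–3 put
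$$U=U(\mathfrak h)/(z-1),\qquad S=S(\mathfrak h)/(z-1),$$
and define $U_0,S_0$ likewise from $\mathfrak h_0$. The setting of §1 is $\mathfrak h=\mathbb Cz\oplus\mathfrak g_{\mathbb C}$ with $\mu|_{\mathfrak g}=i\lambda$.

Choose a homogeneous basis $x_0=z,x_1,\dots,x_N$ such that the spans $\mathfrak h_{(k)}$ of $x_0,\dots,x_k$ satisfy $[\mathfrak h,\mathfrak h_{(k)}]\subset\mathfrak h_{(k-1)}$. Let $U_{(k)}$ and $S_{(k)}$ be the subalgebras generated by $\mathfrak h_{(k)}$. The *jump set*
$$\Gamma=\{k\ge1: x_k\notin\mathfrak h_{(k-1)}+\mathfrak h^\mu\}$$
indexes a basis of a complement to $\mathfrak h^\mu$. The ideal of the superorbit is
$$J=\{w\in S:(\mathrm{ad}(u)w)(\mu)=0\text{ for all }u\in U(\mathfrak h)\}.$$
It is the largest ad-stable ideal vanishing at $\mu$.

Let $\mathrm{sym}:S\to U$ be symmetrization. Let $L(u)$ be left multiplication by $u$, transported to $S$ by sym. For even points $X',X$ of $\mathfrak h$ with Grassmann coefficients, the Campbell–Hausdorff formula gives
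$$L(\mathrm{sym}\,e^{X'})\,e^{X}=e^{X'}\exp\Big(\sum_{k\ge0}N_k(X',X)\,x_k\Big)e^X. \tag{2.1}$$
Here $N_k$ is a polynomial in the coordinates of $X'$ and $X$ of index greater than $k$, and
$$N_k(X',0)=N_k(0,X)=N_k(X',-X')=0.$$
Replacing $X$ by $\partial$ shows that $L(u)$ belongs to the algebra $\mathcal D$ of polynomial differential operators on $S$. Define the right ideal
$$\mathcal R=J\mathcal D+\mathrm{ad}(\mathfrak h)\mathcal D .$$

**Proposition 2.1.** *There is a graded ideal $P\subset U$ with the following properties.*

(a) *$U/P\cong A_r\otimes\mathrm{Cl}_q$, where $2r|q=\dim\mathfrak h/\mathfrak h^\mu$.*

(b) *Let $I\subset U_0$ be the corresponding ideal for $(\mathfrak h_0,\mu)$, and let $n=\dim\mathfrak h_1$. Then $I^{2^n}\subset P$, and $P$ is the only maximal graded ideal containing a power of $I$.*

(c) *If $k\ge1$ and $k\notin\Gamma$, then $x_k\in U_{(k-1)}+P$ and $x_k\in S_{(k-1)}+J$.*

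(d) *If $w\in S$ is invariant, then $\mathrm{sym}(w)-w(\mu)\in P$.*

(e) *$L(P)\subset\mathcal R$.*

Parts (a) and (b) are essentially in [BM, Le, He]. We repeat the induction in order to obtain (e).

*Proof.* Induct on $N$, taking $P=0$ for $N=0$. Put $Y=x_1$, so that $[\mathfrak h,Y]\subset Fz$. Subtracting a multiple of $z$, assume $\mu(Y)=0$. In each case we pass to a smaller algebra $\bar{\mathfrak h}$ and mark its objects with a bar. We use that graded ideals of $\mathcal A\otimes\bar U$, for $\mathcal A$ central simple, have the form $\mathcal A\otimes\bar Q$.

*Case 1: $Y$ is central.* Let $\bar{\mathfrak h}=\mathfrak h/FY$, and let $P$ be the preimage of $\bar P$. Then $J$ is the preimage of $\bar J$, and (a), (c), (d) follow.

Either $Y\in I$ or $Y^2=0$. So $Y$ lies in every maximal graded ideal containing a power of $I$, which gives (b). The operators $L(u)$ and $\mathrm{ad}(x)$ do not involve $\partial_Y$, and they reduce modulo $Y$ to those of $\bar{\mathfrak h}$. Since $Y\in J$, this gives (e).

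*Case 2: $[Y,Y]\ne0$.* Let $\bar{\mathfrak h}$ be the centralizer of $Y$. Then $U=\mathrm{Cl}_1\otimes\bar U$, and we put $P=\mathrm{Cl}_1\otimes\bar P$. We have $\Gamma=\bar\Gamma\cup\{1\}$ and $\bar J\subset J$. Invariants of $S$ lie in $\bar S$, and on $\bar{\mathfrak h}$ the operators $L$ and ad are those of $\bar{\mathfrak h}$. All the assertions follow.

*Case 3: $Y$ is not central and $[Y,Y]=0$.* The centralizer $\mathfrak h'$ of $Y$ has codimension one and contains $[\mathfrak h,\mathfrak h]$. We mark its objects with a prime. Let $X=x_j$ be the first basis vector outside $\mathfrak h'$, scaled so that $[X,Y]=z$. Subtracting multiples of $X$, assume that the other basis vectors lie in $\mathfrak h'$.

Put $\bar{\mathfrak h}=\mathfrak h'/FY$. Then $\mathfrak h^\mu$ maps isomorphically onto $\bar{\mathfrak h}^{\bar\mu}$, so $\Gamma=\bar\Gamma\cup\{1,j\}$.

Let $\delta=\mathrm{ad}X$ and define
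$$\tilde u=\sum_k\frac{(-Y)^k}{k!}\,\delta^k u. \tag{2.2}$$
For odd $Y$ this is $u-Y\delta u$. Since $Y$ is central in $U'$ and $\delta Y=1$, this is an algebra endomorphism of $U'$ killing $Y$. It embeds $\bar U$ in $U'$, with $U'=F[Y]\otimes\bar U$.

If $X$ is even, then $\delta\tilde u=0$, and $X,Y$ generate $\mathcal A=A_1$. If $X$ is odd, then $\delta\tilde u=Y[X^2,u]$. Hence $X-YX^2$ commutes with every $\tilde u$. It has square zero, and together with $Y$ it generates $\mathcal A=\mathrm{Cl}_2$.

In both cases $U=\mathcal A\otimes\bar U$, and we put $P=\mathcal A\otimes\bar P$. This gives (a). The same formulas split the Poisson algebra $S$, so $\tilde w\in J$ for $w\in\bar J$.

For (b) with $X$ even, note that $U_0=A_1\otimes\bar U_0$ and $I=A_1\otimes\bar I$. With $X$ odd we have $\mathfrak h_0=\bar{\mathfrak h}_0$. For $Q=\mathcal A\otimes\bar Q$,
$$U'/(Q\cap U')=F[Y]\otimes\bar U/\bar Q,\qquad Y^2=0.$$
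So $I$ is nilpotent modulo $Q$ exactly when $\bar I$ is nilpotent modulo $\bar Q$, and the order of nilpotence at most doubles.

Part (c) follows from (2.2), because $\tilde x_k-x_k$ lies in $U_{(k-1)}$, and likewise in $S_{(k-1)}$. For (d), an invariant $w$ is killed by $\mathrm{ad}Y$, so it lies in $S'$. It is also killed by $\delta$, so $\mathrm{sym}(w)$ is the image of $\mathrm{sym}(\bar w)$ under (2.2).

For (e), it suffices to show $L(\tilde u)\in\mathcal R$ for $u\in\bar P$, since these elements generate $P$ as a right ideal. We have $\partial_X=\pm\mathrm{ad}(Y)\in\mathcal R$. For $x\in\mathfrak h'$, the operators $L(x)$ and $\mathrm{ad}(x)$ lie in $\mathcal D'[\partial_X]$, by (2.1). They reduce to $L'(x)$ and $\mathrm{ad}'(x)$ modulo the central element $\partial_X$. It is therefore enough to prove
$$L'(\tilde u)\in(J\cap S')\mathcal D'+\mathrm{ad}'(\mathfrak h')\mathcal D'. \tag{2.3}$$

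Let $\mathcal D''\subset\mathcal D'$ consist of the operators not involving $\partial_Y$. It contains $L'(U')$ and $\mathrm{ad}'(\mathfrak h')$, the element $Y$ is central in it, and $\mathcal D''/(Y)=\bar{\mathcal D}$. The derivation $\delta$ acts on it locally nilpotently, by commutators. So (2.2) defines a homomorphism $\bar{\mathcal D}\to\mathcal D''$. It sends
$$\bar L(u)\mapsto L'(\tilde u),\qquad w\mapsto\tilde w,\qquad \overline{\mathrm{ad}}(x)\mapsto\sum_k\frac{(-Y)^k}{k!}\mathrm{ad}'(\delta^kx).$$
Applying it to $\bar L(u)\in\bar{\mathcal R}$ gives (2.3). ∎

For an ordinary Lie algebra, Cases 1 and 3 are the steps in Kirillov's construction of the induced representation. So $I=I_\lambda$ in the setting of §1, and there we write $P=P_\lambda$.

## 3. Classical and quantum relations

Let $S_\Gamma=F[x_j:j\in\Gamma]$. Then
$$S=S_\Gamma\oplus J.$$
Indeed, (c) gives $S=S_\Gamma+J$. Suppose that $0\ne w\in S_\Gamma$ vanishes to order exactly $m$ at $\mu$. The matrix $(\mu([x_i,x_j]))_{i,j\in\Gamma}$ is invertible, so some $\mathrm{ad}(x_{i_1})\cdots\mathrm{ad}(x_{i_m})w$ is nonzero at $\mu$. Thus $w\notin J$.

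Let $\mathrm{res}:S\to S_\Gamma$ be the projection. By (c), $\mathrm{res}(x_k)$ involves only variables of index at most $k$.

**Lemma 3.1.** *If an ideal $Q$ satisfies $x_k\in U_{(k-1)}+Q$ for all $k\ge1$ outside $\Gamma$, then $U=\mathrm{sym}(S_\Gamma)+Q$.*

*Proof.* We show by induction that $U_{(k)}\subset\mathrm{sym}(S_\Gamma\cap S_{(k)})+Q$. For $k\notin\Gamma$ use the hypothesis. For $k\in\Gamma$ and $w\in S_{(k-1)}$, we have $\mathrm{sym}(x_k^mw)\equiv x_k^m\,\mathrm{sym}(w)$ modulo $\sum_{i<m}x_k^iU_{(k-1)}$. Now induct on $m$. ∎

**Proposition 3.2.** *We have $U=\mathrm{sym}(S_\Gamma)\oplus P$, and $x-\mathrm{sym}(\mathrm{res}\,x)\in P$ for every $x\in\mathfrak h$.*

For ordinary Lie algebras such generators are due to Godfrey [Go] and Pedersen [P1]. The map $s$ below is an algebraic form of Pedersen's symbol map [P3].

*Proof.* For $T\in\mathcal D$, the map $T_\Gamma=\mathrm{res}\circ T|_{S_\Gamma}$ is a differential operator on $S_\Gamma$. It is uniquely the sum of a polynomial $s(T)$ and a *divergence* $\sum_{j\in\Gamma}\partial_j\circ T_j$. An operator $f(x)c(\partial)$ has polynomial part $\pm c(-\partial)f$, with the Koszul sign.

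First, $s(\mathcal R)=0$. This is clear for $J\mathcal D$. Since $J$ is ad-stable,
$$(\mathrm{ad}(x)T)_\Gamma=\sum_{j\in\Gamma}\mathrm{res}([x,x_j])\,\partial_j\circ T_\Gamma .$$
The coefficient $\mathrm{res}([x,x_j])$ does not involve $x_j$, so this is a divergence. By Proposition 2.1(e), $s\circ L$ therefore vanishes on $P$.

Second, $s(L(x))=\mathrm{res}\,x$ for $x\in\mathfrak h$. By (2.1), $L(x)=x+\sum_kx_kc_k(\partial)$, where $c_k$ has no constant term and involves only derivatives of index greater than $k$. Such an operator kills $\mathrm{res}(x_k)$.

Third, $s(L(\mathrm{sym}\,w))=w$ for $w\in S_\Gamma$. Take $X'$ in the span of the $x_j$, $j\in\Gamma$, and expand the exponential in (2.1). This shows that $s(L(\mathrm{sym}\,e^{X'}))$ equals $e^{X'}$ plus multiples of terms
$$e^{X'}\,\Big(\prod_{i=1}^pN_{k_i}(X',-X'-\partial)\Big)\ \prod_{i=1}^p\mathrm{res}(x_{k_i}),\qquad p\ge1 .$$
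Let $k$ be the largest $k_i$. Since $N_k(X',-X')=0$, the operator $N_k(X',-X'-\partial)$ has no constant term. It differentiates only in variables of index greater than $k$, and these do not occur in the last product. So every such term vanishes.

By Lemma 3.1, $\mathrm{sym}:S_\Gamma\to U/P$ is onto. By the first and third steps, $s\circ L$ is its inverse. The second step finishes the proof. ∎

**Theorem 3.3.** *The inclusion $I_\lambda\subset P_\lambda$ holds if and only if $G_0\lambda$ is untwisted.*

*Proof.* Let $J_0$ and $\mathrm{res}_0$ be the objects attached to $\mathfrak h_0$. Its jump set consists of the indices in $\Gamma$ of even basis vectors.

The elements $x-\mathrm{res}_0x$, for $x\in\mathfrak h_0$, generate $J_0$. The elements $x-\mathrm{sym}(\mathrm{res}_0x)$ lie in $I$ by Proposition 3.2. They generate $I$, by Lemma 3.1 and the direct sum in Proposition 3.2.

Now apply Proposition 3.2 to $\mathfrak h$. It gives
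$$x-\mathrm{sym}(\mathrm{res}_0x)\in P\iff\mathrm{res}\,x=\mathrm{res}_0x\iff x-\mathrm{res}_0x\in J .$$
Hence $I\subset P$ if and only if $J_0\subset J$.

We have $U(\mathfrak h)=\mathrm{sym}(\Lambda\mathfrak h_1)U(\mathfrak h_0)$, and $J_0$ is $\mathfrak h_0$-stable. So $J_0\subset J$ means that $(e^{\mathrm{ad}\,\xi}w)(\mu)=0$ for all $w\in J_0$. This value is $w(\mu\circ\cosh\mathrm{ad}\,\xi)$. ∎

## 4. Proof of Theorem A

Choose a basis $b_1,\dots,b_{2^n}$ of $\mathrm{sym}(\Lambda\mathfrak g_1)$, ordered by degree, in which $\mathrm{ad}(\mathfrak g_0)$ is strictly triangular. The subspaces
$$\sum_{j\le i}b_jU_0 \tag{4.1}$$
filter the $U_0$-bimodule $U$, with all quotients isomorphic to $U_0$.

We also use a standard consequence of Taylor's formula. If the generators of $A_r$ act locally nilpotently by commutators on an $A_r$-bimodule, then the bimodule is the tensor product of $A_r$ with the centralizer of $A_r$ in it.

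Let $(H,\rho,D,\tau)$ be irreducible.

**Step 1: the Schwartz algebra $\mathcal S(G_0)$ preserves $D$.** Each $\tau(u)$ has a $B$-adjoint on $D$, so it is closable. Hence the completion of $D$ for the seminorms $\|\tau(u)v\|$ embeds in the smooth vectors of $\rho$. The defining identities extend to it by continuity. By maximality, $D$ is complete.

Since $\tau(u)\rho(g)v=\rho(g)\tau(\mathrm{Ad}(g^{-1})u)v$, the action of $G_0$ on $D$ is continuous and has polynomial growth. So $\rho(f)D\subset D$ for Schwartz functions $f$.

**Step 2: $\rho$ is a multiple of one $\pi_\lambda$.** For a closed set $\Xi\subset\widehat{G_0}$, let $\mathcal J_\Xi$ be the $*$-ideal of Schwartz functions killed by all members of $\Xi$. Its hull is exactly $\Xi$ [Lu]. Let $D_\Xi$ be the subspace of $D$ killed by $\mathcal J_\Xi$. It is graded and invariant under $G_0$ and $\mathcal S(G_0)$.

We claim that $D_\Xi$ is also $\mathfrak g_1$-invariant. Take a basis $X_i$ of $\mathfrak g_1$ in which $G_0$ is unitriangular. There are polynomials $p_{ij}$ on $G_0$ such that
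$$\rho(f)\tau(X_i)v=\tau(X_i)\rho(f)v+\sum_{j<i}\tau(X_j)\rho(p_{ij}f)v .$$
For $v\in D_\Xi$ and $f\in\mathcal J_\Xi$, the right side lies in $D_\Xi$ by induction on $i$. Thus $\rho(f)^*\rho(f)\tau(X_i)v=0$, and so $\rho(f)\tau(X_i)v=0$. This proves the claim.

Suppose that the support of $\rho$ is the union of proper closed subsets $\Xi$ and $\Xi'$. Then $0\ne\rho(\mathcal J_{\Xi'})D\subset D_\Xi$. So $D_\Xi$ is dense and $\rho(\mathcal J_\Xi)=0$, a contradiction.

The support is therefore irreducible. Since $C^*(G_0)$ is separable and liminal [CG], the support is a point. Hence $H=L^2(\mathbb R^r)\hat\otimes\mathcal K$ and $\rho=\pi_\lambda\otimes1$, for a graded Hilbert space $\mathcal K$.

**Step 3: the multiplicity is finite and the orbit is untwisted.** The algebra $U/UI_\lambda U$ acts on $D$. By (4.1), it has a finite bimodule filtration with quotients $A_r$ or $0$. So it equals $A_r\otimes C$, where the centralizer $C$ of $\mathfrak g_0$ is finite-dimensional. Since $G_0$ fixes $C$, the action of $C$ commutes with $\rho(G_0)$ and $\rho(\mathcal S(G_0))$.

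By Howe's theorem [Ho], $\pi_\lambda(\mathcal S(G_0))$ consists of all operators with Schwartz kernel. In particular it contains the projection onto a Schwartz vector $v_0$. Thus $D\cap(v_0\otimes\mathcal K)$ is a nonzero graded $C$-module. Choose a simple graded submodule $v_0\otimes\mathcal K'$; it is finite-dimensional.

By Step 1, $D$ contains $\mathcal S(\mathbb R^r)\otimes\mathcal K'$, and this subspace is invariant. Irreducibility gives $\mathcal K'=\mathcal K$. So $D=\mathcal S(\mathbb R^r)\otimes\mathcal K$ is the full space of smooth vectors.

The algebra $\tau(U)=A_r\otimes\tau(C)$ is graded simple, and $I_\lambda\subset\ker\tau$. Proposition 2.1(b) gives $\ker\tau=P_\lambda$. By Theorem 3.3, the orbit is untwisted.

Moreover $A_r\otimes\tau(C)\cong A_r\otimes\mathrm{Cl}_q$. This forces $\tau(C)\cong\mathrm{Cl}_q$: a finite-dimensional simple superalgebra is determined by whether its odd part vanishes and by the Goldie ranks of the simple factors of its even part, and tensoring with $A_r$ preserves these data. So $\mathcal K\cong\Delta_q$, uniquely up to parity. The orbit therefore determines the representation.

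**Step 4: existence.** Let $G_0\lambda$ be untwisted. Then $I_\lambda\subset P_\lambda$, and as above $U/P_\lambda=A_r\otimes C$ with $A_r=U_0/I_\lambda$ and $C\cong\mathrm{Cl}_q$. This algebra acts on $D=\mathcal S(\mathbb R^r)\otimes\Delta_q$, extending the derivative of $\rho=\pi_\lambda\otimes1$. Equivariance follows by differentiation along one-parameter subgroups.

It remains to construct $B$. Let $*$ be the antilinear anti-involution of $U$ with $x^*=-x$ on $\mathfrak g_0$ and $X^*=iX$ on $\mathfrak g_1$. Write $B(v,w)=i^{|v|}(v|w)$ for homogeneous $v$. Then graded skew-symmetry says exactly that $(uv|w)=(v|u^*w)$.

Since $I_\lambda^*=I_\lambda$, Proposition 2.1(b) gives $P_\lambda^*=P_\lambda$. So $*$ acts on $C$. It makes the conjugate dual of $\Delta_q$ a simple graded $C$-module, which is isomorphic to $\Delta_q$ up to parity. This yields a nonzero homogeneous $*$-invariant sesquilinear form on $\Delta_q$. Tensoring with the $L^2$ product gives an invariant form $B'$.

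The form $B''(v,w)=(-1)^{|v||w|}\overline{B'(w,v)}$ is also invariant. Let $B$ be a nonzero one of $B'+B''$ and $i(B'-B'')$. It is continuous and graded-Hermitian, and it is nondegenerate because $\Delta_q$ is simple.

The domain is maximal because it contains all smooth vectors. The closure of an invariant graded subspace has the form $L^2(\mathbb R^r)\otimes\mathcal K'$ with $\mathcal K'$ stable under $C$. So the representation is irreducible. ∎

## 5. The generic structure of the enveloping algebra

From now on $\Gamma,r,q,a,b$ refer to a generic $\lambda$ and a real basis, so $q+b=n$. Identify the centre $Z_0$ of $U_0$ with $S_0^{\mathfrak g_0}$ by symmetrization, and let $K$ be its field of fractions.

We use the following facts about $G_0$; see [CG, Di, P2], and [LMS, LLM] for the last assertion. There is a self-adjoint $0\ne d\in Z_0$ such that, with $R=Z_0[d^{-1}]$:

- On $\{d\neq0\}$ the jump set is constant, and each real or complex orbit meets the slice $\{x_j=0,\ j\in\Gamma\}$ exactly once. The ring of regular functions on this cross-section is $R$. Its real points form $\Sigma_0\subset\mathbb R^a$, with coordinates $\sigma_1,\dots,\sigma_a\in R$.
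- $U_0[d^{-1}]=A_r\otimes R$, and $d\pi_\sigma$ is evaluation at $\sigma$.
- The Fourier transform identifies $L^2(G_0)$ with $L^2(\Sigma_0\times\mathbb R^{2r})$, for a smooth positive density on $\Sigma_0$. The subspace $D_0=C_c^\infty(\Sigma_0;\mathcal S(\mathbb R^{2r}))$ is a smooth $G_0$-module consisting of Schwartz functions on $G_0$.

By *shrinking* we mean replacing $d$ by a nonzero self-adjoint multiple.

By (4.1), $\mathrm{ad}(z)$ is nilpotent on $U$ for $z\in Z_0$, so we may localize. We get
$$U[d^{-1}]=A_r\otimes W,$$
where the centralizer $W$ has an $R$-bimodule filtration with $2^n$ quotients isomorphic to $R$. In general $R$ is not central in $W$. Let $W_K=W\otimes_RK$, an Artinian ring.

We will use a simple observation. If two commuting actions of $K$ on a space differ by nilpotent operators, and one gives it finite dimension, then both give the same dimension. To see this, triangularize.

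**Lemma 5.1.** *After shrinking, there is a surjection $W\to C_R$ with nilpotent kernel, where $C_R$ is an Azumaya superalgebra, free over $R$, with fibres $\mathrm{Cl}_q$. It sends $z\in R$ to $z\cdot1$ plus a nilpotent element. For invariant $w\in S$, it sends $\mathrm{sym}(w)$ to $w|_{\mathfrak g_0^*}\cdot1$.*

*Proof.* View $W_K$ as a right $K$-space, and let $\mathcal Q\subset\mathrm{End}_K(W_K)$ be the $K$-span of the left multiplications. Left multiplication by $z\in K$ is the scalar $z$ plus a nilpotent operator.

Let $F=\overline K$, and let $\mu$ be the generic point of the slice. Then $U\otimes F$ maps onto $A_r\otimes\mathcal Q\otimes_KF$, and the ideal $I$ attached to $\mu$ becomes nilpotent there. By Proposition 2.1(a),(b) and the Goldie rank argument of Step 3, $C_K=\mathcal Q/\mathrm{rad}\,\mathcal Q$ becomes $\mathrm{Cl}_q$ over $F$. So $C_K$ is central simple over $K$.

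We show that the image $C'$ of $W_K$ is all of $C_K$. It is Artinian and spans $C_K$. Hence it has no nonzero nilpotent ideal, and its centre is a subfield $K'\subset K$. So $C'$ is central simple over $K'$, and $C_K=C'\otimes_{K'}K$. The normalized trace of $C_K$ therefore maps $C'$ into $K'$. The image of $z\in K$ has normalized trace $z$, so $K'=K$.

The kernel of $W_K\to C_K$ is nilpotent. Clearing finitely many denominators gives the statement over $R$. The last assertion is Proposition 2.1(d). ∎

Symmetrization is an algebra isomorphism from $S^{\mathfrak g}$ onto the centre of $U$. This is Duflo's theorem for Lie superalgebras [Ko, §8]; the correction factor is $1$ because $\mathfrak g$ is nilpotent. Let $Z$ be the localization of this algebra at its even non-nilpotent elements. It is a local ring, and by Lemma 5.1 it embeds in $W_K$, with residue field inside $K$.

We need a way to clear denominators centrally. Suppose that $\tilde d\in U[d^{-1}]$ is even and central, and that $\tilde d-d$ is nilpotent. For any $c\in U[d^{-1}]$ and large $N$,
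$$\tilde d^Nc=\sum_j\binom Nj d^{N-j}(\tilde d-d)^jc\ \in U, \tag{5.1}$$
because the number of nonzero terms is bounded. The same holds in $S[d^{-1}]$.

**Lemma 5.2.** *The algebra $\mathfrak g$ has constant generic rank if and only if $Z$ has residue field $K$ and length $2^b$. In that case $Z\cong K\otimes\Lambda[\kappa_1,\dots,\kappa_b]$.*

*Proof.* Work over $\mathbb C$. Let $\Omega=\{d\ne0\}\subset\mathfrak g^*$, and let $\Sigma\subset\Omega$ be the slice $\{x_j=0,\ j\in\Gamma\}$, of dimension $a|b$. The action map $\alpha:G\times\Sigma\to\Omega$ is smooth and surjective. Its fibres are connected, because stabilizers in $G_0$ are connected.

Restriction to $\Sigma$ thus embeds $Z$ in $K\otimes\Lambda[\kappa_1,\dots,\kappa_b]$. The condition on $Z$ says that this embedding is onto.

If it is onto, there are $a|b$ invariants with generically independent differentials. Their common kernel is a subbundle of rank $2r|q$. It contains the coadjoint vector fields, and they span it by Nakayama's lemma.

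Conversely, suppose that the coadjoint fields span a subbundle, over all of $\Omega$ after shrinking. Along $\Sigma$ this subbundle is complementary to $T\Sigma$. So vertical tangent vectors of $\alpha$ have no component along $\Sigma$. Any regular function on $\Sigma$, pulled back to $G\times\Sigma$, is then constant along the fibres of $\alpha$. It descends to an invariant in $S[d^{-1}]$.

The invariant $\tilde d$ extending $d|_\Sigma$ differs from $d$ by a nilpotent element. By (5.1), all these invariants lie in $Z$. ∎

By equivariance, constant rank can be tested on $\Sigma$. In particular it always holds when $b=0$, since $\Sigma$ is then an ordinary variety.

## 6. Proof of Theorem B

### Part (1)

**The algebra.** Choose even lifts $\tilde\sigma_j\in Z$ of the $\sigma_j$, and odd generators $\kappa_1,\dots,\kappa_b$. Taking real and imaginary parts, we may assume that all of them are graded symmetric for $B$. Then $Z=\tilde K\otimes\Lambda[\kappa]$, where $\tilde K=\mathbb C(\tilde\sigma)\cong K$.

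The differences $\tilde\sigma_j-\sigma_j$ are nilpotent, so $W_K$ has dimension $2^n$ over the central field $\tilde K$. By the graded Wedderburn principal theorem, $C_K$ lifts to a $\tilde K$-subalgebra. Since it is central simple, $W_K$ is the tensor product of $C_K$ and its centralizer. The centralizer has dimension $2^{n-q}=2^b$ and contains $Z$, so it equals $Z$. After shrinking,
$$U[d^{-1}]=A_r\otimes C_R\otimes\Lambda[\kappa], \tag{6.1}$$
where the scalars of $C_R$ are now the central copy $\tilde R$ of $R$, with coordinates $\tilde\sigma_j$.

**The subspace.** Use the invariant Berezin density to regard functions on $G$ as distributions, and regard elements of $D_0$ as distributions supported on $G_0$. The map $(f_i)\mapsto\sum f_i*b_i$ identifies $L^2(G_0)^{2^n}$ with $L^2(G)$ as a topological vector space.

The element $b_i*f$ equals $f*b_i$ plus terms $(pf)*b_j$, with $j<i$ and $p$ polynomial. Hence $D=U*D_0$ is dense and consists of Schwartz functions. It is invariant, and
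$$D\cong U\otimes_{U_0}D_0=W\otimes_RD_0 .$$

Let $\nu_j$ be right multiplication by $\tilde\sigma_j-\sigma_j$ on $W$. These operators commute and are nilpotent. By Taylor's formula,
$$W\otimes_{\tilde R}D_0\to W\otimes_RD_0,\qquad w\otimes f\mapsto\sum_\beta\frac1{\beta!}\,\nu^\beta w\otimes\partial_\sigma^\beta f \tag{6.2}$$
is well defined. The same formula with $-\nu$ gives its inverse. The map commutes with the left actions of $W$ and $A_r$.

By (6.1), $D$ is now the space of compactly supported smooth sections over $\Sigma_0\times\mathbb R^{0|b}$ of the bundle with fibres $\mathcal S(\mathbb R^{2r})\otimes C_\sigma$. Here $C_\sigma$ is the fibre of $C_R$, and $U$ acts pointwise.

Remove a closed null set from $\Sigma_0$ so that it becomes a disjoint union of open cells, and restrict $D$ accordingly; it remains dense. The bundle of algebras $C_\sigma$ is then trivial. As a left module, $\mathrm{Cl}_q=\Delta_q\otimes M_0$ for a finite-dimensional graded space $M_0$. This gives the required description of $D$, with $M=\mathcal S(\mathbb R^r)\otimes M_0$.

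The action of $\mathfrak g$ commutes with smooth functions of $(\sigma,\kappa)$ and with continuous operators on $M$. So does the smooth action of the connected group $G_0$.

At $(\sigma,0)$, the elements $z-z(\sigma)$, for $z\in R$, act as commuting nilpotent elements of $\mathrm{Cl}_q$. So the fibre is a Kirillov module of type $\sigma$. It is also topologically irreducible under $G$. Indeed, a nonzero closed invariant graded subspace meets the joint kernel of these elements, where $G_0$ acts by a multiple of $\pi_\sigma$. It therefore contains some $\mathcal S(\mathbb R^r)\otimes v$, and hence everything.

**The form.** Let $E:U\to U_0$ be the bimodule map onto the top quotient of (4.1). The restriction of the function $u*f'$ to $G_0$ is a fixed constant times $E(u)f'$. Thus, in the notation of Step 4,
$$(w*f\,|\,w'*f')=\text{const}\cdot\langle f,E(w^*w')f'\rangle_{L^2(G_0)} .$$
For $w,w'\in W$, the element $E(w^*w')$ commutes with $A_r$, so it lies in $R$.

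In a basis of $W$, the form is therefore given by a matrix over $R$ times the Plancherel density. Its determinant is nonzero, since $B$ is nondegenerate on the dense subspace $D$. After shrinking, the matrix is invertible.

After the substitution (6.2), the form is given by a matrix differential operator in $\sigma$ whose inverse is also a differential operator. It commutes with multiplication by each coordinate, because $\tilde\sigma_j$ is symmetric. So it has order zero.

Thus $B$ is the integral over $\Sigma_0$ of a smooth family of nondegenerate invariant forms. The $\kappa_j$ are graded symmetric for these forms, and the Berezin pairing on $\Lambda[\kappa]$ is perfect. So each form is the Berezin integral of a unique $\Lambda[\kappa]$-sesquilinear form, again invariant and nondegenerate. ∎

### Part (2)

Suppose that $Z_0$ is central in $U$. Then we may take $\tilde\sigma_j=\sigma_j$, and $G_0$ acts by $\pi_\sigma\otimes1$. Conversely, if $G_0$ acts in this way, then $Z_0$ acts by scalar functions. Since $U$ acts faithfully, $Z_0$ is central.

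An element $z\in S_0^{\mathfrak g_0}$ is $\mathfrak g$-invariant exactly when $[dz(\lambda),\mathfrak g_1]=0$ for all $\lambda$. For generic $\lambda$ the differentials $dz(\lambda)$ span the complexification of $\mathfrak g_0^\lambda$. This proves (2). ∎

### Part (3)

Suppose that the irreducible families with $m$ odd parameters are jointly faithful on $U$. We show that $W$ is free of rank $2^q$ over its centre, by an argument in the spirit of the Artin–Procesi theorem. Write $\Lambda=\Lambda[\kappa_1,\dots,\kappa_m]$.

In a family of type $\lambda$ with $d\in I_\lambda$, the element $d^{2^n(m+1)}$ acts by zero, by Proposition 2.1(b). In all other families $d$ is invertible. Since $d$ is not a zero divisor, these other families are jointly faithful on $U[d^{-1}]$. We consider only them.

**The image of $W$ in a family.** Let $c_1,\dots,c_{2^q}\in W$ lift a homogeneous basis of $C_R$. Let $\tau$ be a family of type $\sigma$, with value $\tau_0$ at $\kappa=0$. By Proposition 2.1(b), $\tau_0|_W$ is the quotient map $W\to C_\sigma$.

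Continuous operators on $\mathcal S(\mathbb R^r)$ commuting with the standard Weyl algebra are scalars. So the centralizer of $\tau_0(U)$ in $\mathrm{End}(\mathcal S(\mathbb R^r))\otimes\mathrm{Cl}_q$ is $\mathbb C$. Since $C_\sigma$ is central simple, the centralizer of $\tau_0(A_r)$ is $C_\sigma$.

By induction on the degree in $\kappa$, the centralizer of $\tau(A_r)$ is the free module $N_\tau=\bigoplus_i\tau(c_i)\Lambda$. It contains $\tau(W)$.

**A central trace.** Since $C_R$ is Azumaya, its normalized trace is a finite sum of two-sided multiplications, with Koszul signs. Lift this sum to an even operator $\varepsilon_0$ on $W$. It acts $\Lambda$-linearly on each $N_\tau$, and modulo $\kappa$ it is a projection onto $\mathbb C\cdot1$.

Choose a polynomial $p$ with $p(x)\equiv0\bmod x^{m+1}$ and $p(x)\equiv1\bmod(x-1)^{m+1}$, and put $\varepsilon=p(\varepsilon_0)$. On each $N_\tau$, the operator $\varepsilon$ is a projection onto $\tau(\varepsilon(1))\Lambda$. The element $\varepsilon(1)$ maps to $1\in C_R$, so it is invertible. Define
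$$t(w)=\varepsilon(1)^{-1}\varepsilon(w).$$
Then $\tau(t(w))\in\Lambda$ for every $\tau$. By joint faithfulness, $t$ takes values in the centre $Z(W)$. It is $Z(W)$-linear and lifts the normalized trace of $C_R$.

**Freeness.** Let $c'_j\in W$ lift the dual basis for the trace form. The central matrix $(t(c_ic'_j))$ is the identity modulo nilpotents, so it is invertible. For $w\in W$ there are therefore unique $y_i\in Z(W)$ such that $w'=w-\sum y_ic_i$ satisfies $t(w'c'_j)=0$ for all $j$.

Expanding $\tau(w')$ in the basis $\tau(c_i)$ shows that $\tau(w')=0$ for every $\tau$. So $w'=0$, and $W=\bigoplus_iZ(W)c_i$.

**Conclusion.** For $z\in R$, the central element $t(z)$ maps to $z\cdot1\in C_R$, so it differs from $z$ by a nilpotent element. Applying (5.1) with $\tilde d=t(d)$ shows that $Z(W)$ localizes to $Z$. Hence $Z$ has residue field $K$, and $W_K$ is free of rank $2^q$ over $Z$.

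A composition series of $Z$ then filters $W_K$ with quotients $C_K$. Comparing dimensions over $K$, the length of $Z$ is $2^{n-q}=2^b$. By Lemma 5.2, $\mathfrak g$ has constant generic rank. ∎

## 7. Examples

**The group of the super orbit challenge.** The algebra in [T2] has even basis $e_0,e_1,e_2$ and odd basis $f_0,f_1,f_2$, with
$$[e_1,e_2]=[f_1,f_2]=e_0,\qquad [e_1,f_2]=[e_2,f_1]=f_0.$$
Here $(\mathrm{ad}\,\xi)^2=0$, so every orbit is untwisted. By Theorem A, the dual consists of Tuynman's Family 1 with zero odd parameters, and his Family 3. This proves the completeness he expected, for representations without odd parameters.

The generic stabilizer is the centre. So parts (1) and (2) of Theorem B apply, with one real and one odd parameter, as in his Family 5. His Families 2, 4, 6 and 7 are reducible at $\kappa=0$, and they are not needed to decompose the regular representation.

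**Failure of the Gelfand–Raikov theorem.** Let $\mathfrak g_0=\mathbb Rx\oplus\mathbb Rz$ with $z$ central. Let $\mathfrak g_1=\mathbb R^{2,1}$ with $[X,Y]=(X,Y)z$. Let $x$ act on $\mathfrak g_1$ by a nonzero nilpotent element $T\in\mathfrak{so}(2,1)$.

The orbits in $\mathfrak g_0^*$ are points, and $\lambda((\mathrm{ad}\,\xi)^2x)=\pm\lambda(z)(\xi,T\xi)$. So $\lambda$ is untwisted exactly when $\lambda(z)=0$. Every irreducible super unitary representation is therefore a character trivial on $z$, although the regular representation is faithful and super unitary.

Here $b=0$. So the regular representation does decompose into irreducible representations, but none of the generic constituents is super unitary.

**No decomposition.** Let $\mathfrak g$ have even generator $x$, odd generators $X,Y$, and the single relation $[x,X]=Y$. The coadjoint vector fields are nonzero and have nilpotent coefficients, so they do not span a subbundle. By Theorem B(3), a decomposition of the regular representation must use families that are not irreducible in our sense.

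**Untwistedness is not a linear condition.** Its quadratic part says that $\lambda([[\mathfrak g_0^\lambda,\mathfrak g_1],\mathfrak g_1])=0$, that is, $\mathfrak g_0^\lambda$ acts trivially on $\mathfrak g_1/\mathfrak g_1^\lambda$. This is not sufficient.

Regard $V=\Lambda\mathbb R^4$ as an abelian Lie superalgebra, and let $\mathfrak g=(\Lambda^1\oplus\Lambda^2)\ltimes V$, where the first factor acts by multiplication. Let $\lambda$ be the top coefficient on $V$, extended by zero. Then $\mathfrak g_0^\lambda=\Lambda^0\oplus\Lambda^4\subset V$, and the linear condition holds.

Identify $V^*$ with $V$ using $\lambda$, and write $y_k$ for the component of degree $k$. The even orbit projects onto $\{e^\omega:\omega\in\Lambda^2\}$, where $y_4=\frac12y_2^2$. For $\xi$ generic in $\Lambda^1$, the element $\cosh\xi$ violates this equation, since $\xi^4/24\ne\xi^4/8$. So the orbit is twisted.
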